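\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\CP}{\mathcal P}
\newcommand{\CV}{\mathcal V}
\newcommand{\CN}{\mathcal N}
\newcommand{\CA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Almost everywhere convergence]{Almost everywhere convergence of Bochner--Riesz means for anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+V$ in $\R^d$, where $V$ grows like $|x|^\kappa$, $\kappa>0$. We determine when the Bochner--Riesz means $S_t^\delta(H)f$ of order $\delta>0$ converge almost everywhere for all $f\in L^p(\R^d)$, $2\le p\le\infty$. If two derivatives of $V$ obey the natural bounds, this happens if and only if $\delta>\frac{2}{\kappa+2}\max(0,d(\frac12-\frac1p)-\frac12)$. We also find the optimal index for potentials which satisfy only a H\"older condition, or only the growth condition.
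\end{abstract}

\maketitle

\section{Introduction}

The classical Bochner--Riesz means of a function on $\R^d$ are
\[
S_t^\delta f=(1+t^{-2}\Delta)_+^\delta f,\qquad \delta\ge0 .
\]
It is an old question how large $\delta$ must be in order that $S_t^\delta f\to f$ almost everywhere (a.e.) as $t\to\infty$ for all $f\in L^p(\R^d)$. For $2\le p<\infty$, Carbery, Rubio de Francia and Vega \cite{CRV} showed that it suffices to have
\[
\delta>\delta(p,d):=\max\Big(0,\ d\Big(\frac12-\frac1p\Big)-\frac12\Big),
\]
and this index cannot be lowered (see \cite{CS,LS}).

The question makes sense for any nonnegative self-adjoint operator. For Schr\"odinger operators with nonnegative potentials, the general theory of Chen--Lee--Sikora--Yan \cite{CLSY} gives convergence when $\delta>d(1/2-1/p)$. It reaches $\delta(p,d)$ for those $p$ for which a Stein--Tomas or spectral cluster estimate is available. The true index may be smaller. Chen--Duong--He--Lee--Yan \cite{CDHLY} discovered that it equals $\delta(p,d)/2$ for the Hermite operator $-\Delta+|x|^2$. The same halving was found for the twisted Laplacian by Jeong--Lee--Ryu \cite{JLR}, and for Laguerre expansions by Wei--Duan \cite{WD}. For sub-Laplacians, see \cite{GM,HM}.

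The three operators with a halved index are exactly solvable, and their eigenvalues form arithmetic progressions. In this paper we treat general anharmonic oscillators, which have neither property. Their Bochner--Riesz means have been studied mainly for convergence in norm (see, e.g., \cite{CHS}). To our knowledge, the critical index for a.e. convergence in dimensions $d\ge2$ was not known even for $-\Delta+|x|^4$.

\subsection*{Bochner--Riesz means associated with $H$}
Let $\kappa>0$, and let $V\ge0$ be measurable and locally bounded. We assume that, for some $C_V,R_V\ge1$,
\begin{equation}\label{growth}
C_V^{-1}|x|^\kappa\le V(x)\le C_V|x|^\kappa,\qquad |x|\ge R_V .
\end{equation}
Then $H=-\Delta+V$ has eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ and an orthonormal basis of eigenfunctions $e_n$, which decay rapidly (Lemma \ref{lem:conf}). We set
\[
S_t^\delta(H)f=\sum_{\lambda_n<t^2}\Big(1-\frac{\lambda_n}{t^2}\Big)^\delta\jap{f,e_n}e_n
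\]
and ask whether
\begin{equation}\label{conv}
\lim_{t\to\infty}S_t^\delta(H)f=f\quad\text{a.e.}\qquad\text{for all } f\in L^p(\R^d).
\end{equation}
We call $V$ \emph{regular} if, in addition, it is $C^2$ for $|x|\ge R_V$ and satisfies there
\[
|\nabla^jV(x)|\le C_V|x|^{\kappa-j},\qquad j=1,2 .
\]
Examples are $|x|^\kappa$ and all nonnegative nonconstant polynomials whose top-order part vanishes only at the origin.

\begin{thm}\label{thm:main}
Let $d\ge1$, $2\le p\le\infty$, $\delta>0$, and let $V$ be regular. Then \eqref{conv} holds if and only if
\[
\delta>\frac{2}{\kappa+2}\,\delta(p,d).
\]
If $\delta(p,d)>0$ and $0\le\delta\le\frac2{\kappa+2}\delta(p,d)$, there is $f\in L^p(\R^d)$ such that $\limsup_{t\to\infty}|S_t^\delta(H)f|=\infty$ a.e. in $\R^d$.
\end{thm}

For $V=|x|^2$ this contains the convergence theorem of \cite{CDHLY} and decides its endpoint. All our operators have discrete spectrum, yet the factor $2/(\kappa+2)$ takes every value in $(0,1)$. So the gain over $\delta(p,d)$ is governed by the strength of the confinement, and spectral gaps play no role.

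Growth alone, however, does not determine the index. For $0\le\theta\le1$, let $\CV(\kappa,\theta)$ be the class of potentials which satisfy \eqref{growth} and
\begin{equation}\label{holder}
|V(x)-V(x')|\le C_V|x|^{\kappa-\theta}|x-x'|^\theta,\qquad |x|\ge R_V,\quad |x-x'|\le1 .
\end{equation}
The class $\CV(\kappa,0)$ consists of all potentials satisfying \eqref{growth}, and regular potentials belong to $\CV(\kappa,1)$. Put
\[
\sigma=\frac{\kappa(1+\theta)}{2(\kappa+1-\theta)},\qquad
\delta_\theta(p)=\frac2{\kappa+2}\max\Big(0,\ d\Big(\frac12-\frac1p\Big)-\frac\sigma2\Big).
\]
Note that $0<\sigma\le1$, and that $\sigma=1$ only when $\theta=1$.

\begin{thm}\label{thm:rough}
Let $d\ge1$ and $2\le p\le\infty$. If $V\in\CV(\kappa,\theta)$ and $\delta>\delta_\theta(p)$, then \eqref{conv} holds. Conversely, for $0\le\theta<1$ there is a smooth radial $V\in\CV(\kappa,\theta)$, with $V(x)/|x|^\kappa\to1$ at infinity, for which \eqref{conv} fails whenever $0\le\delta<\delta_\theta(p)$.
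\end{thm}

For instance, there is a smooth potential $(1+o(1))|x|^2$ whose critical index is $\frac12\max(0,d(\frac12-\frac1p)-\frac16)$. We do not treat $p<2$, the case $\delta=0$ when the critical index vanishes, or the endpoint in Theorem \ref{thm:rough} for $\theta<1$.

\subsection*{A weighted estimate for the maximal operator}
Write $\jap x=1+|x|$, $\Psi_\alpha=\jap x^{-\alpha}$, and $S_*^\delta(H)f=\sup_{t>0}|S_t^\delta(H)f|$.

\begin{thm}\label{thm:max}
Let $V\in\CV(\kappa,\theta)$, $\alpha'\ge\alpha\ge0$ and $\alpha'>1$. If $\delta>\max(0,\frac{\alpha-\sigma}{\kappa+2})$, then
\begin{equation}\label{max}
\|S_*^\delta(H)f\|_{L^2(\Psi_{\alpha'})}\le C\|f\|_{L^2(\Psi_\alpha)} .
\end{equation}
\end{thm}

The condition on $\delta$ is sharp (Remark \ref{rem:sharp}). Since $\alpha$ is unrestricted, the theorem also applies to functions of polynomial growth.

\begin{coro}\label{cor:growth}
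Let $V\in\CV(\kappa,\theta)$, $\beta\ge0$, $2\le p\le\infty$ and $\Psi_\beta f\in L^p(\R^d)$. Then $S_t^\delta(H)f\to f$ a.e. provided that $\delta>\frac2{\kappa+2}\max(0,\beta+d(\frac12-\frac1p)-\frac\sigma2)$.
\end{coro}

Indeed, H\"older's inequality gives $f\in L^2(\Psi_\alpha)$ for $\alpha>2\beta+d(1-2/p)$. Finite sums of eigenfunctions are dense in $L^2(\Psi_\alpha)$, and for them convergence is obvious. So the corollary follows from \eqref{max}. The case $\beta=0$ gives the sufficiency parts of Theorems \ref{thm:main} and \ref{thm:rough}.

\subsubsection*{Our approach}
The use of weighted $L^2$ spaces goes back to \cite{CRV}. We follow the form given to this method in \cite{JLR}, where it is reduced to two facts: a local $L^2$ estimate for spectral projections, and spatial localization of spectral multipliers. No $A_2$ theory is needed. From \cite{JLR} we also take the idea of proving divergence by superposing waves issued from a point at lacunary frequencies.

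In \cite{JLR} the two facts come from Laguerre asymptotics and an explicit periodic propagator. Here neither is available. At frequency $t$ a wave stays in a ball of radius $\rho\sim t^{2/\kappa}$. For regular $V$, a multiplier identity shows that a spectral window of relative length $(t\rho)^{-1}$ keeps at most a fraction $C/\rho$ of its mass in the unit ball. Such windows take the place of single eigenspaces, and the critical index solves $(t\rho)^\delta=\rho^{\delta(p,d)}$. The same local estimate, on small balls, controls the errors in the counterexample and yields the endpoint. For $\theta<1$, an oscillating potential can reflect the wave already at distance $\rho^\sigma$, and this accounts for Theorem \ref{thm:rough}.

\subsection*{Organization}
Section \ref{sec:pre} contains the local estimate and the localization estimates. Theorem \ref{thm:max} is reduced to a square function estimate in Section \ref{sec:max}, and that estimate is proved in Section \ref{sec:sq}. Sections \ref{sec:sharp} and \ref{sec:osc} contain the counterexamples for Theorems \ref{thm:main} and \ref{thm:rough}, respectively.

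\subsection*{Notation}
Implicit constants may depend on $V$ and on the fixed exponents, but not on $t$. We write $B(y,M)$ for a ball and $B_M=B(0,M)$. We set $\A_0=B_1$ and $\A_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$. We fix a radial $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and put $\zeta_M=\zeta(\cdot/M)$. Finally,
\[
V_\infty=(1-\zeta_{R_V+1})V,\qquad \CP_{t,D}=\chi_{[t^2-D,\,t^2+D]}(H).
\]
Thus $V_\infty=0$ on $B_2$, and $V-V_\infty$ is bounded and compactly supported.

\section{Preliminaries}\label{sec:pre}

In Sections \ref{sec:pre}--\ref{sec:sq} we assume $V\in\CV(\kappa,\theta)$. The constants depend on $V$ only through $C_V$, $R_V$ and the bound of $V$ on $B_{R_V}$. In particular, they are uniform over the translates $V(\cdot+y)$ with $y$ in a bounded set.

\subsection{A local $L^2$ estimate for the projections $\CP_{t,D}$}

\begin{lemma}\label{lem:trace}
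For $t\ge1$, $D>0$ and $M\ge t^{-1/2}$,
\begin{equation}\label{trace}
\|\chi_{B_M}\CP_{t,D}\|_{2\to2}^2\le CM\max\big(D/t,\ t^{-2\sigma/\kappa}\big).
\end{equation}
\end{lemma}

This replaces \cite[Lemma 2.1]{JLR}. For smooth superquadratic potentials it is closely related to the local smoothing estimates of Yajima--Zhang \cite{YZ}. We deduce it from the following lemma, which is proved by the Morawetz multiplier method in the Morrey norms of Perthame--Vega \cite{PV}.

\begin{lemma}\label{lem:apriori}
There are $c_0,t_0>0$ with the following property. Let $t\ge t_0$ and $t^{-1/2}\le T\le c_0t^{2\sigma/\kappa}$, and let $v\in W^{2,2}$ be supported in $B_{2T}$. Then
\[
\int_{B_M}|v|^2\le CMTt^{-2}\|(H-t^2)v\|_2^2,\qquad M\ge t^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $V^\sharp$ be the mollification of $V_\infty$ at scale $1/t$, and let $V^\flat=V-V^\sharp$. By \eqref{holder},
\[
|\nabla V^\sharp|\lesssim t^{1-\theta}\jap x^{\kappa-\theta},\qquad
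|V^\flat|\lesssim t^{-\theta}\jap x^{\kappa-\theta}+\chi_{B_{2R_V+2}} .
\]
Put $g=(H-t^2)v$, $e=t^2|v|^2+|\nabla v|^2$, and
\[
\CN=\sup_{M\ge t^{-1/2}}\frac1M\int_{B_M}e<\infty .
\]
Note that $2\sigma/\kappa=(1+\theta)/(\kappa+1-\theta)$ and $\kappa+1-\theta>0$. Summing over dyadic annuli, we get
\begin{equation}\label{errors}
\int|\nabla V^\sharp||v|^2+\int|V^\flat||v|e^{1/2}\lesssim
\big(t^{-1-\theta}\jap T^{\kappa+1-\theta}+t^{-1}\big)\CN\lesssim\ep_0\CN,
\end{equation}
where $\ep_0=c_0^{\kappa+1-\theta}+t_0^{-1}$.

Fix $M\ge t^{-1/2}$. Let $a=(M^2+|x|^2)^{1/2}$ and $Av=\nabla a\cdot\nabla v+\frac12(\Delta a)v$. Then $\nabla^2a\ge M^2a^{-3}I$, $|\Delta^2a|\lesssim a^{-3}$ and $|Av|\lesssim e^{1/2}$. Integration by parts gives
\[
\Re\jap{g,Av}=\int\nabla^2a\,\nabla v\cdot\nabla\bar v-\frac14\int(\Delta^2a)|v|^2
-\frac12\int(\nabla a\cdot\nabla V^\sharp)|v|^2+\Re\jap{V^\flat v,Av}.
\]
We have $\int a^{-3}|v|^2\lesssim(tM)^{-2}\CN\le t^{-1}\CN$ and $\int e\le2T\CN$. Together with \eqref{errors}, this yields
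\begin{equation}\label{grad}
\frac1M\int_{B_{2M}}|\nabla v|^2\lesssim\ep_0\CN+(T\CN)^{1/2}\|g\|_2 .
\end{equation}

If $c_0$ is small and $t_0$ is large, then $V\le t^2/4$ on $B_{2T}$, because $\sigma\le1$. Pairing $g$ with $\zeta_M^2v$, we obtain
\[
\tfrac34t^2\|\zeta_Mv\|_2^2\le\|\nabla(\zeta_Mv)\|_2^2+\|g\|_2\|\zeta_Mv\|_2 .
\]
Consequently,
\[
\frac{t^2}M\int_{B_M}|v|^2\lesssim\frac1M\int_{B_{2M}}|\nabla v|^2+t^{-1}\CN+T\|g\|_2^2 .
\]
We combine this with \eqref{grad} and take the supremum over $M$. If $\ep_0$ is small enough, it follows that $\CN\lesssim T\|g\|_2^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
Let $T=\min(t/D,c_0t^{2\sigma/\kappa})$. We may assume $t\ge t_0$ and $M\le T$, since otherwise the right side of \eqref{trace} is bounded below by a constant. Then $T\ge t^{-1/2}$ and $D\le t^{3/2}$. A unit vector $u$ in the range of $\CP_{t,D}$ satisfies $\|(H-t^2)u\|_2\le t/T$ and $\|\nabla u\|_2\le2t$. Hence $\|(H-t^2)(\zeta_Tu)\|_2\lesssim t/T$. Lemma \ref{lem:apriori} now gives $\int_{B_M}|u|^2\lesssim M/T$.
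\end{proof}

\subsection{Localization estimates}
The first estimate is a version of Agmon's decay estimate \cite{Ag}.

\begin{lemma}\label{lem:conf}
For $N\ge0$ and $t\ge1$, we have $\|\jap x^N\chi_{[0,t^2]}(H)\|_{2\to2}\le C_Nt^{2N/\kappa}$.
\end{lemma}

\begin{proof}
Let $\omega=\min(\jap x,n)^N$, so that $|\nabla\omega|\le N\omega$. The norm $m=\|\omega\chi_{[0,t^2]}(H)\|_{2\to2}$ is attained at a unit vector $u$ in the range of the projection. The vector $Hu$ lies in the same range and has norm at most $t^2$. Therefore
\[
\int V\omega^2|u|^2\le\Re\jap{\omega Hu,\omega u}+\|u\nabla\omega\|_2^2\le(t^2+N^2)m^2 .
\]
Choose $r\sim t^{2/\kappa}$ such that $V\ge2(t^2+N^2)$ outside $B_r$. Then $m^2\le\jap r^{2N}+m^2/2$. Now let $n\to\infty$.
\end{proof}

Since $V\ge0$, the heat kernel satisfies
\begin{equation}\label{heat}
0\le e^{-sH}(x,y)\le(4\pi s)^{-d/2}e^{-|x-y|^2/4s}.
\end{equation}
As a consequence, $\chi_E\cos(\tau\sqrt H)\chi_F=0$ when $|\tau|<\dist(E,F)$ (see \cite{Si}).

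\begin{lemma}\label{lem:off}
Let $\phi\in C_c^\infty((-2,2))$, $k\ge0$ and $t>0$. For measurable sets $E,F$ and every $N$,
\[
\|\chi_E\,\phi(2^k(1-t^{-2}H))\chi_F\|_{2\to2}\le C_N(1+2^{-k}t\dist(E,F))^{-N}.
\]
\end{lemma}

\begin{proof}
The even function $m(s)=\phi(2^k(1-s^2))$ satisfies $|\widehat m(\tau)|\lesssim2^{-k}\jap{2^{-k}\tau}^{-N-1}$. In the formula $m(\sqrt H/t)=\frac1{2\pi}\int\widehat m(\tau)\cos(\tau\sqrt H/t)\,d\tau$, only $|\tau|\ge t\dist(E,F)$ contributes.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

\subsection{Reduction to a square function}
Choose $\phi_*\in C_c^\infty((1/4,1))$ with $\sum_{k\in\mathbb Z}\phi_*(2^ks)=1$ for $s>0$, and let $\phi(s)=s^\delta\phi_*(s)$. There is $\phi_0\in C_c^\infty((-1,1))$ such that
\begin{equation}\label{decomp}
S_t^\delta(H)=\phi_0(t^{-2}H)+\sum_{k\ge1}2^{-\delta k}\phi(2^k(1-t^{-2}H)).
\end{equation}
Every term vanishes for $t^2\le\lambda_1$. Put $b=\max(0,\frac{\alpha-\sigma}{\kappa+2})$.

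\begin{prop}\label{prop:low}
For $\alpha\ge0$, the operator $f\mapsto\sup_{t>0}|\phi_0(t^{-2}H)f|$ is bounded on $L^2(\Psi_\alpha)$.
\end{prop}

\begin{prop}\label{prop:sq}
Let $\alpha'\ge\alpha\ge0$, $\alpha'>1$, $k\ge1$ and $\ep>0$. Uniformly for $\phi$ in a bounded subset of $C_c^\infty((1/4,1))$,
\[
\int_0^\infty\|\phi(2^k(1-t^{-2}H))f\|_{L^2(\Psi_{\alpha'})}^2\frac{dt}t\le C2^{(2b-1+\ep)k}\|f\|_{L^2(\Psi_\alpha)}^2 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $u_t=\phi(2^k(1-t^{-2}H))f$. Then $t\partial_tu_t=2^{k+1}\tilde\phi(2^k(1-t^{-2}H))f$, where $\tilde\phi(s)=(1-2^{-k}s)\phi'(s)$. Since $u_t=0$ for small $t$,
\[
\sup_t|u_t|^2\le2\int_0^\infty|u_t||t\partial_tu_t|\frac{dt}t .
\]
By the Cauchy--Schwarz inequality and Proposition \ref{prop:sq} for $\phi$ and $\tilde\phi$,
\[
\big\|\sup_t|u_t|\big\|_{L^2(\Psi_{\alpha'})}\lesssim2^{(b+\ep/2)k}\|f\|_{L^2(\Psi_\alpha)} .
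\]
Take $\ep<\delta-b$ and sum in \eqref{decomp}, using Proposition \ref{prop:low} for the first term.
\end{proof}

\subsection{Proof of Proposition \ref{prop:low}}
Let $p_x=e^{-H/t^2}(x,\cdot)$ and $\tilde\phi_0(\lambda)=e^{2\lambda}\phi_0(\lambda)$. The kernel of $\phi_0(t^{-2}H)$ is $\jap{\tilde\phi_0(t^{-2}H)p_y,p_x}$. Split $p_x$ and $p_y$ into their parts inside and outside the balls of radius $|x-y|/3$ about $x$ and $y$. From \eqref{heat} and Lemma \ref{lem:off} with $k=0$, we get
\[
|\phi_0(t^{-2}H)(x,y)|\lesssim t^d(1+t|x-y|)^{-N}.
\]
Only $t\ge\lambda_1^{1/2}$ matters. So the maximal function is bounded by a constant times
\[
\sup_{0<r\le1}r^{-d}\int_{B(x,r)}|f|+\int\jap{x-y}^{d-N}|f(y)|\,dy .
\]
Since $\Psi_\alpha(x)\le\jap{x-y}^\alpha\Psi_\alpha(y)$, both terms are bounded on $L^2(\Psi_\alpha)$ for large $N$, by the Hardy--Littlewood and Young inequalities. \qed

\section{Proof of the square function estimate}\label{sec:sq}

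We prove Proposition \ref{prop:sq}. Write $m_t=\phi(2^k(1-t^{-2}H))$ and $f_j=\chi_{\A_j}f$. By the spectral theorem,
\begin{equation}\label{orth}
\int_0^\infty\|m_tg\|_2^2\frac{dt}t\lesssim2^{-k}\|g\|_2^2 .
\end{equation}
Let $\A_j^*$ be the union of $\A_j$ and the adjacent annuli. Lemma \ref{lem:off} gives
\begin{equation}\label{offj}
\|(1-\chi_{\A_j^*})m_tf_j\|_2\lesssim(2^{j-k}t)^{-N}\|f_j\|_2 .
\end{equation}

\subsection{Decomposition in space}
We first dispose of the annuli with $j>2k$. The sets $\A_j^*$ have bounded overlap and $\alpha'\ge\alpha$, so by \eqref{orth}
\[
\int_0^\infty\Big\|\sum_{j>2k}\chi_{\A_j^*}m_tf_j\Big\|_{L^2(\Psi_{\alpha'})}^2\frac{dt}t\lesssim2^{-k}\sum_j2^{-\alpha j}\|f_j\|_2^2 .
\]
For these $j$ we have $2^{j-k}\ge2^{j/2}$. Hence \eqref{offj}, with $N=\alpha+2$, bounds the $L^2$ norm of the remaining sum by $Ct^{-N}2^{-k}\|f\|_{L^2(\Psi_\alpha)}$. This is acceptable, because only $t\ge\lambda_1^{1/2}$ occurs.

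There are $2k+1$ other annuli, and $\ep$ is arbitrary. So it suffices to show that, for $j\le2k$,
\begin{equation}\label{single}
\int_0^\infty\|m_tf_j\|_{L^2(\Psi_{\alpha'})}^2\frac{dt}t\lesssim2^{(2b-1+\alpha\ep)k}\,2^{-\alpha j}\|f_j\|_2^2 .
\end{equation}
Put $r=2^{j-\ep k}$. If $r\le1$, then \eqref{single} follows from \eqref{orth}. We assume $r>1$ from now on.

\subsection{Three ranges of frequency}
\emph{Low frequencies: $t\le r^{\kappa/2}$.} Here $m_t=m_t\chi_{[0,r^\kappa]}(H)$. Lemma \ref{lem:conf} and duality give
\[
\|\chi_{[0,r^\kappa]}(H)f_j\|_2\lesssim(r2^{-j})^N\|f_j\|_2=2^{-N\ep k}\|f_j\|_2 .
\]
By \eqref{orth}, this range satisfies \eqref{single} once $N\ep\ge\alpha$.

\emph{High frequencies: $t\ge2^k/r$.} By \eqref{offj},
\[
\|m_tf_j\|_{L^2(\Psi_{\alpha'})}^2\lesssim2^{-\alpha j}\|m_tf_j\|_2^2+(2^{j-k}t)^{-2N}\|f_j\|_2^2 .
\]
The first term is handled by \eqref{orth}. The integral of the second is $O(2^{-2N\ep k})\|f_j\|_2^2$, which suffices for large $N$.

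\emph{Middle frequencies: $r^{\kappa/2}<t<2^k/r$.} This range is empty unless $r<2^{2k/(\kappa+2)}$, and then $r^{\alpha-\sigma}\le2^{2bk}$. We have $m_t=\CP_{t,D}m_t$ with $D=2^{-k}t^2$, and
\[
\max(D/t,\ t^{-2\sigma/\kappa})\le r^{-\sigma}.
\]
Apply Lemma \ref{lem:trace} with $M=2^i$, $i\ge0$, and sum using $\alpha'>1$. This gives $\|m_tf_j\|_{L^2(\Psi_{\alpha'})}^2\lesssim r^{-\sigma}\|m_tf_j\|_2^2$. By \eqref{orth}, the contribution of this range is at most a constant times
\[
2^{-k}r^{-\sigma}\|f_j\|_2^2=2^{(\alpha\ep-1)k}\,r^{\alpha-\sigma}\,2^{-\alpha j}\|f_j\|_2^2 .
\]
This proves \eqref{single}, and hence Proposition \ref{prop:sq}. \qed

\section{Sharpness of the summability index}\label{sec:sharp}

For fixed $x$, the means $S_t^\delta(H)f(x)$ are bounded on bounded intervals of $t$. So the next proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:div}
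Let $V$ be regular, $\delta(p,d)>0$ and $0\le\delta\le\frac2{\kappa+2}\delta(p,d)$. Then there is $F\in L^p(\R^d)$ with $S_*^\delta(H)F=\infty$ a.e.
\end{prop}

Fix $\eta\in C_c^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For $0<D\le t^2/4$, let
\[
G_{t,D}=\eta((H-t^2)/D).
\]
As in \cite{CDHLY,JLR}, these operators are dominated by the maximal operator:
\begin{equation}\label{dom}
|G_{t,D}f|\le C(t^2/D)^\delta S_*^\delta(H)f .
\end{equation}
Indeed, $\eta(\lambda)=\int(s-\lambda)_+^\delta\eta_\delta(s)\,ds$, where $\eta_\delta$ is a multiple of the Weyl derivative of $\eta$ of order $\delta+1$. It is supported in $(-\infty,2]$ and is $O(\jap s^{-\delta-2})$. Hence $G_{t,D}=D^{-\delta}\int(t^2+Ds-H)_+^\delta\eta_\delta(s)\,ds$, which gives \eqref{dom}.

We need two lemmas. The first supplies test functions, and the second superposes them.

\begin{lemma}\label{lem:test}
Let $V$ be regular, $\delta(p,d)>0$ and $Y>0$. There is $c>0$ with the following property. Let $|y|\le Y$ and $0<\ep\le1$, and let $t$ be sufficiently large. Then there are $D\sim t^{1-2/\kappa}$ and a function $f$, supported where $|x|\sim t^{2/\kappa}$, such that $\|f\|_p\le1$ and
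\[
\big|\big\{x\in B(y,\ep):|G_{t,D}f(x)|\ge c\,\ep^{-\frac{d-1}2}t^{\frac2\kappa\delta(p,d)}\big\}\big|\ge c\,\ep^d .
\]
The implicit constants do not depend on $y$, $\ep$ or $t$.
\end{lemma}

\begin{lemma}\label{lem:sum}
Let $V$ satisfy \eqref{growth}, $2\le p\le\infty$ and $\delta\ge0$. Let $\Omega_n$ be measurable sets and $A_n,\mu_n,c_n>0$, with $(c_n)\in\ell^p$. Suppose that for all $n$ and $R$ there are $t\ge R$, $0<D\le t^2/4$, and a compactly supported $f$ vanishing on $B_R$, such that $\|f\|_p\le1$ and
\[
|\{x\in\Omega_n:|G_{t,D}f(x)|\ge A_n(t^2/D)^\delta\}|\ge\mu_n .
\]
Then there are $F\in L^p(\R^d)$ and $c>0$ such that, for every $n$,
\[
|\{x\in\Omega_n:S_*^\delta(H)F(x)\ge c\,c_nA_n\}|\ge\mu_n/2 .
\]
\end{lemma}

Granting these, we prove the proposition.

\begin{proof}[Proof of Proposition \ref{prop:div}]
Let $Q_1,Q_2,\dots$ be a list of the unit lattice cubes in which each cube occurs infinitely often. Divide $Q_i$ into $2^{id}$ cubes of side $2^{-i}$, and enumerate all the small cubes as $\Omega_n$. If $\Omega_n$ comes from $Q_i=Q$, put $c_n=i^{-2}2^{-id/p}$. Then $(c_n)\in\ell^p$.

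Apply Lemma \ref{lem:test} to the ball inscribed in $\Omega_n$. Since $t^2/D\sim t^{(\kappa+2)/\kappa}$, we have $(t^2/D)^\delta\lesssim t^{2\delta(p,d)/\kappa}$. So the hypothesis of Lemma \ref{lem:sum} holds with
\[
A_n=c_Q2^{i(d-1)/2},\qquad\mu_n=c_Q|\Omega_n|,
\]
where $c_Q>0$ depends on $Q$ but not on $i$. Note that $c_nA_n=c_Qi^{-2}2^{i\delta(p,d)}$, which tends to infinity with $i$.

Let $F$ be given by Lemma \ref{lem:sum}, and fix $Q$ and $\Lambda>0$. For infinitely many $i$, the set $\{S_*^\delta(H)F>\Lambda\}$ fills a proportion at least $c_Q/2$ of every dyadic subcube of $Q$ of side $2^{-i}$. By the Lebesgue density theorem it has full measure in $Q$. Since $Q$ and $\Lambda$ are arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
Put $\tau_n=c_nA_n\mu_n^{1/2}/4$. We choose $R_n$, and the corresponding $f_n$ and $G_n=G_{t_n,D_n}$, by induction. We take $R_n$ so large that $B_{R_n}$ contains the supports of the earlier functions and
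\[
\sum_{m<n}c_m\|G_nf_m\|_2\le\tau_n/2,\qquad c_n\|G_mf_n\|_2\le2^{-n}\tau_m\quad(m<n).
\]
The first condition can be met because $f_m\in L^2$ and the multiplier of $G_n$ is supported in $[R_n^2/2,\infty)$. The second can be met because $G_m\jap x^{d+1}$ is bounded on $L^2$ by Lemma \ref{lem:conf}, while $\|\jap x^{-d-1}f_n\|_2\lesssim R_n^{-1}$.

The supports are disjoint, so $F=\sum c_nf_n\in L^p$. Moreover, $\|G_n(F-c_nf_n)\|_2\le\tau_n$. By Chebyshev's inequality, $|G_n(F-c_nf_n)|\le c_nA_n/2$ outside a set of measure $\mu_n/4$. The claim now follows from \eqref{dom}.
\end{proof}

The test functions are distorted spherical waves. We construct their phase by the method of characteristics.

\begin{lemma}\label{lem:eik}
There is $\mu>0$, depending only on $d$ and $\kappa$, with the following property. Let $T\ge2$, and let $U\in C^2(\R^d)$ be real, vanish on $B_2$, and satisfy $|\nabla^jU(x)|\le\mu(|x|/T)^\kappa|x|^{-j}$ for $j=0,1,2$. Then there is a real $\varphi\in C^2(B_{2T}\setminus\{0\})$ such that $|\nabla\varphi|^2=1-U$, $\varphi=|x|$ on $B_2$, and
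\[
|\nabla(\varphi-|x|)|+|x||\nabla^2(\varphi-|x|)|\lesssim(|x|/T)^\kappa .
\]
\end{lemma}

\begin{proof}
For $\omega\in\mathbb S^{d-1}$ and $0\le s\le3T$, let $X(s,\omega)$ solve
\[
\ddot X=-\tfrac12\nabla U(X),\qquad X(0)=0,\quad\dot X(0)=\omega .
\]
Then $|\dot X|^2+U(X)=1$. For a unit vector $\nu\perp\omega$, the derivative $Z=\partial_\nu X$ in $\omega$ solves $\ddot Z=-\frac12\nabla^2U(X)Z$ with $Z(0)=0$ and $\dot Z(0)=\nu$.

Put $q(s)=\mu(s/T)^\kappa$. As long as $s/2\le|X|\le2s$ and $|Z|\le2s$, we have $|\ddot X|+|\ddot Z|\lesssim q(s)/s$, and hence
\[
|\dot X-\omega|+|\dot Z-\nu|+s^{-1}|X-s\omega|+s^{-1}|Z-s\nu|\lesssim q(s).
\]
For small $\mu$, a continuity argument shows that these bounds hold up to $s=3T$. Define $\Phi(s\omega)=X(s,\omega)$ and $\Xi(s\omega)=\dot X(s,\omega)$. The bounds say that
\[
\Phi'(z)=I+O(q(|z|)),\qquad\Xi'(z)=\nabla^2|z|+O(q(|z|)/|z|).
\]
Thus $\Phi$ is a $C^1$ diffeomorphism of $B_{3T}$ onto a set containing $B_{2T}$, and it is the identity on $B_2$.

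Let $S(s\omega)=\int_0^s|\dot X|^2$. Differentiating $|\dot X|^2+U(X)=1$ in $\omega$, we find $\frac d{ds}(\dot X\cdot Z)=2\dot X\cdot\dot Z$. So $\partial_\nu S=\dot X\cdot Z$, and therefore $dS=\Xi\cdot d\Phi$. The function $\varphi=S\circ\Phi^{-1}$ then satisfies $\nabla\varphi=\Xi\circ\Phi^{-1}$, and all the assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
The translates $V(\cdot+y)$, $|y|\le Y$, are regular with common constants, so we may assume $y=0$. Note that $d\ge2$ and $\sigma=1$. Let $T=c_1t^{2/\kappa}$, where $c_1\le1$ is so small that Lemma \ref{lem:eik} applies to $U=V_\infty/t^2$. With $H^{(1)}_{d/2-1}$ denoting the Hankel function, put
\[
\psi=t(\varphi-|x|),\qquad h(x)=t^{1/2}|x|^{1-d/2}H^{(1)}_{d/2-1}(t|x|),\qquad w=\Re(he^{i\psi}).
\]
On $B_2$ we have $w=t^{1/2}|x|^{1-d/2}J_{d/2-1}(t|x|)$, which is a smooth solution of $(\Delta+t^2)w=0$. On all of $B_{2T}$ we have $|w|\lesssim|x|^{-(d-1)/2}$.

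For $|x|\ge1$, we have $(\Delta+t^2)h=0$ and $\nabla h=it\frac x{|x|}h+O(|x|^{-(d+1)/2})$. The equation for $\varphi$ reads $2t\frac x{|x|}\cdot\nabla\psi+|\nabla\psi|^2+V_\infty=0$. Hence
\begin{align*}
|(-\Delta+V_\infty-t^2)(he^{i\psi})|&=\big|-2i\nabla h\cdot\nabla\psi-ih\Delta\psi+(|\nabla\psi|^2+V_\infty)h\big|\\
&\lesssim t\,(|x|/T)^\kappa|x|^{-(d+1)/2}.
\end{align*}
Let $v=\zeta_Tw$, $g=(H-t^2)v$ and $\gamma=\min(\kappa,2)/4$. Besides the error just estimated, $g$ contains two terms. The commutator with $\zeta_T$ is $O(t|x|^{-(d+1)/2})$ and is supported where $|x|\sim T$. The term $(V-V_\infty)w$ has a fixed compact support and has $L^2$ norm $O(1)$. Since $T^{2\gamma}\le t$, we conclude that
\begin{equation}\label{gj}
\|g\|_{L^2(\A_j)}\lesssim t\,2^{-j/2}(2^j/T)^{2\gamma},
\end{equation}
and $g=0$ on $\A_j$ if $2^j>4T$.

Let $K$ be a large constant. Put $D=Kt/T$, $D_i=2^iD$ and $G=G_{t,D}$. Splitting the spectrum according to $D_{i-1}<|\lambda-t^2|\le D_i$, we write
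\begin{equation}\label{resol}
v-Gv=\sum_{i\ge1}\CP_{t,D_i}\,n_i(H)\,\CP_{t,D_i}\,g,\qquad\|n_i\|_\infty\le2/D_i .
\end{equation}
For $M\ge t^{-1/2}$, Lemma \ref{lem:trace} gives $\|\chi_{B_M}\CP_{t,D_i}\|_{2\to2}\lesssim\min(1,MD_i/t)^{1/2}$. We use this with $M=\ep$ on the left, and its dual with $M=2^j$ on the right. By \eqref{gj},
\begin{align*}
\|v-Gv\|_{L^2(B_\ep)}&\lesssim\sum_{i\ge1}\sum_{2^j\le4T}\frac1{D_i}\Big(\frac{\ep D_i}t\Big)^{\frac12}\Big(\frac{2^jD_i}t\Big)^{\frac12-\gamma}t\,2^{-\frac j2}\Big(\frac{2^j}T\Big)^{2\gamma}\\
&=\ep^{1/2}\sum_{i\ge1}\sum_{2^j\le4T}(2^iK)^{-\gamma}(2^j/T)^\gamma\lesssim\ep^{1/2}K^{-\gamma}.
\end{align*}

Next we remove the central part of $v$. Let $\tilde f=v\chi_{\{|x|>T/K^2\}}$. Then $\|v-\tilde f\|_2\lesssim T^{1/2}/K$, and Lemma \ref{lem:trace} gives
\[
\|G(v-\tilde f)\|_{L^2(B_\ep)}\lesssim(\ep K/T)^{1/2}\,T^{1/2}/K=\ep^{1/2}K^{-1/2}.
\]
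Altogether,
\[
\|G\tilde f-w\|_{L^2(B_\ep)}\le C\ep^{1/2}K^{-\gamma},
\]
where $C$ is independent of $K$, $\ep$ and $t$.

When $t\ep$ is large, the asymptotics of $J_{d/2-1}$ show that $|w|\gtrsim\ep^{-(d-1)/2}$ on a subset of $B_\ep$ of measure $\gtrsim\ep^d$. By Chebyshev's inequality, the same is true of $G\tilde f$ once $K$ is fixed large enough, independently of $\ep$. Finally, $\|\tilde f\|_p\lesssim T^{d/p-(d-1)/2}=T^{-\delta(p,d)}$. So we may take $f=\tilde f/\|\tilde f\|_p$.
\end{proof}

\section{Bochner--Riesz means for oscillating potentials}\label{sec:osc}

In this section $0\le\theta<1$, and we prove the second part of Theorem \ref{thm:rough}. The potential has the form
\[
V(x)=V_0(|x|)+\sum_nW_n(|x|),\qquad V_0(r)=(1+r^2)^{\kappa/2},
\]
where $W_n$ reflects radial waves of frequency $t_n$. Resonant perturbations of this kind go back to von Neumann--Wigner \cite{vNW}. Defining them through the Pr\"ufer angle is a standard device in the theory of embedded eigenvalues; for Pr\"ufer variables, see \cite{KLS}.

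\subsection*{Construction of the potential}
Suppose that $W_m$, $m<n$, have been chosen. For a large $t=t_n$, put
\[
T=c_1t^{2/\kappa},\quad K=\log t,\quad r_*=(t^{1+\theta}K^2)^{\frac1{\kappa+1-\theta}},\quad\CA=K^{-1}(T/r_*)^{1/2}.
\]
Here $c_1\le1$ is a constant such that $V_0\le t^2/2$ on $[0,4T]$. Up to a power of $K$, the radius $r_*$ equals $t^{2\sigma/\kappa}$. Since $\sigma<1$, we have $2r_*\le T/K^2$ and $\log\CA\sim K$ for large $t$.

We take $t$ so large that $\sum_{m<n}\int|W_m|\le t$, and that $r_*$ exceeds $2$ and all earlier values of $4T$. The function $W_n$ will be supported in $[r_*,2r_*]$. Thus later steps do not change $V$ on $B_{4T}$.

For a radial function $u$, write $\tilde u(r)=r^{(d-1)/2}u(r)$. (If $d=1$, radial means even.) On $[1,4T]$, the equation $(H-t^2)u=g$ becomes
\begin{equation}\label{ode}
-\tilde u''+(E+W_n-k^2)\tilde u=\tilde g,
\end{equation}
where
\[
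k=(t^2-V_0)^{1/2}\sim t,\qquad E=\frac{(d-1)(d-3)}{4r^2}+\sum_{m<n}W_m .
\]
For a nonzero real solution with $g=0$, write $\tilde u=R\sin\vartheta$ and $\tilde u'=kR\cos\vartheta$ with $R>0$. Then
\begin{align}
\vartheta'&=k+\frac{k'}{2k}\sin2\vartheta-\frac{E+W_n}k\sin^2\vartheta,\label{angle}\\
(\log R)'&=\frac{E+W_n}{2k}\sin2\vartheta-\frac{k'}k\cos^2\vartheta.\label{amp}
\end{align}
Note that $\int_1^{4T}(|k'|+|E|)/k\lesssim1$.

Fix a nonnegative $\beta_0\in C_c^\infty((1,2))$ with integral $1$, and let $\beta(r)=r_*^{-1}(\log\CA)\beta_0(r/r_*)$. Let $w$ be a nonzero real radial solution of $(-\Delta+V_0-t^2)w=0$ in $B_2$, smooth at the origin. Let $\vartheta_0$ solve \eqref{angle} with $W_n$ replaced by $-4k\beta\sin2\vartheta$, and with $\vartheta_0(1)$ equal to the angle of $w$ at $r=1$. We define
\[
W_n=-4k\beta\sin2\vartheta_0 .
\]
Then $w$ continues to a solution of $(H-t^2)w=0$ in $B_{4T}$, and its angle is $\vartheta_0$.

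We have $|W_n|\lesssim tK/r_*$ and $|W_n'|\lesssim t^2K/r_*$. By the choice of $r_*$,
\[
|W_n|\lesssim r_*^\kappa/K,\qquad|W_n(r)-W_n(r')|\lesssim r_*^{\kappa-\theta}|r-r'|^\theta/K .
\]
So $V$ is smooth, $V\in\CV(\kappa,\theta)$, and $V(x)/|x|^\kappa\to1$.

\subsection*{Size of the solutions}
On $[r_*,2r_*]$, every solution of \eqref{angle} satisfies $\vartheta'=k+O(K/r_*)$. Hence
\[
\beta\cos4\vartheta=\frac\beta{4k}(\sin4\vartheta)'+O\Big(\frac{K^2}{tr_*^2}\Big).
\]
Integrating by parts, we see that $\int_I\beta\cos4\vartheta=O(1)$ for every interval $I$. That is,
\begin{equation}\label{average}
2\int_I\beta\sin^22\vartheta=\int_I\beta+O(1).
\end{equation}
The term of \eqref{amp} which contains $W_n$ equals $-2\beta\sin2\vartheta_0\sin2\vartheta$. Taking $\vartheta=\vartheta_0$, we see that $w$ can be normalized so that its amplitude satisfies
\begin{equation}\label{sizew}
R(r)\sim\exp\int_r^\infty\beta,\qquad1\le r\le4T .
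\end{equation}
Thus $R\sim\CA$ on $[1,r_*]$ and $R\sim1$ on $[2r_*,4T]$. For an arbitrary solution, the same term is bounded in absolute value by $\beta(\sin^22\vartheta_0+\sin^22\vartheta)$. So \eqref{average} gives
\begin{equation}\label{transfer}
R(r)\lesssim\CA\,R(r'),\qquad1\le r\le r'\le4T .
\end{equation}

This leads to a substitute for Lemma \ref{lem:trace}. We claim that, for radial $u$ and $D\ge t/T$,
\begin{equation}\label{radtrace}
\|\CP_{t,D}u\|_{L^2(\A_1)}\lesssim\CA\,(D/t)^{1/2}\|u\|_2 .
\end{equation}
This is trivial if $D>t$. Otherwise let $L=t/D\in[1,T]$. The projection preserves radial functions, so we may assume that $u=\CP_{t,D}u$ and $\|u\|_2=1$. Since $\|\nabla u\|_2\le2t$, there is $r'\in[2L,4L]$ with $|\tilde u(r')|+t^{-1}|\tilde u'(r')|\lesssim L^{-1/2}$. Moreover, $g=(H-t^2)u$ satisfies $\|g\|_2\le t/L$. Variation of constants in \eqref{ode}, together with \eqref{transfer}, gives
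\[
|\tilde u(r)|\lesssim\CA\Big(L^{-1/2}+t^{-1}\int_1^{4L}|\tilde g|\Big)\lesssim\CA L^{-1/2},\qquad1\le r\le2 .
\]
This proves \eqref{radtrace}.

\subsection*{Divergence}
As in Section \ref{sec:sharp}, put
\[
v=\zeta_Tw,\quad g=(H-t^2)v,\quad D=Kt/T,\quad G=G_{t,D},\quad\tilde f=v\chi_{\{|x|>T/K^2\}} .
\]
By \eqref{sizew}, $\|g\|_2\lesssim tT^{-1/2}$. Hence \eqref{resol} and \eqref{radtrace} give
\[
\|v-Gv\|_{L^2(\A_1)}\lesssim\sum_{i\ge1}D_i^{-1}\CA(D_i/t)^{1/2}\,tT^{-1/2}\lesssim\CA K^{-1/2}.
\]
Lemma \ref{lem:apriori}, applied to $\zeta w$ with the potential $V_0$ and with $T=M=1$, shows that $\|w\|_{L^2(B_1)}\lesssim\CA$. Together with \eqref{sizew}, this yields
\[
\|v-\tilde f\|_2^2\lesssim\CA^2r_*+T/K^2\lesssim T/K^2 .
\]
So $\|G(v-\tilde f)\|_{L^2(\A_1)}\lesssim\CA K^{-1/2}$ by \eqref{radtrace}, and therefore
\[
\|G\tilde f-w\|_{L^2(\A_1)}\lesssim\CA K^{-1/2}.
\]

On $[1,2]$ we have $\vartheta_0'\sim t$ and $R\sim\CA$. Thus $|w|\gtrsim\CA$ on a subset of $\A_1$ of measure $\gtrsim1$. Since $K\to\infty$, the same holds for $G\tilde f$ when $n$ is large. Also, $\|\tilde f\|_p\lesssim K^{d-1}T^{d/p-(d-1)/2}$. So $f=\tilde f/\|\tilde f\|_p$ satisfies
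\[
|Gf|\gtrsim K^{-C}\,t^{\frac2\kappa(d(\frac12-\frac1p)-\frac\sigma2)}
\]
on a subset of $\A_1$ of measure at least some fixed $\mu_0>0$.

Now let $0\le\delta<\delta_\theta(p)$. Since $t^2/D\le t^{(\kappa+2)/\kappa}$, the last bound divided by $(t^2/D)^\delta$ tends to infinity along $t=t_n$. We apply Lemma \ref{lem:sum} with $\Omega_n=\A_1$, $\mu_n=\mu_0$, $c_n=2^{-n}$ and $A_n=4^n$. It gives $F\in L^p(\R^d)$ such that $S_*^\delta(H)F=\infty$ on a set of measure at least $\mu_0/2$. The proof of Theorem \ref{thm:rough} is complete. \qed

\begin{rem}\label{rem:sharp}
The functions $\tilde f$ of Sections \ref{sec:sharp} and \ref{sec:osc} satisfy $\|\tilde f\|_{L^2(\Psi_\alpha)}\lesssim K^CT^{(1-\alpha)/2}$. Testing \eqref{max} on them and using \eqref{dom}, we see that \eqref{max} forces $\delta\ge(\alpha-\sigma)/(\kappa+2)$. This applies to every regular $V$ when $d\ge2$ (with $\sigma=1$), and to the potentials constructed in this section.
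\end{rem}

\end{document}
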